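\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Om}{\Omega}
\newcommand{\M}{\mathcal M}
\newcommand{\radon}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\ODE}{\mathbb D}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\rmd}{\mathrm d}
\newcommand{\edot}{\,\cdot\,}

\title{Integrability by Quadratures of Hyperplane Sections\\ and Spherical Means in Odd Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The universal back-projection formula inverts the spherical mean transform on a convex domain up to an integral operator whose kernel is a derivative of the section function of the domain. In this paper we show that, in odd dimensions, this kernel has no closed form unless it vanishes. Among smooth convex algebraic domains, only ellipsoids have sections that can be expressed by algebraic operations, exponentials and iterated integrals, and only balls have spherical means of this kind. This extends the recent solution of Arnold's problem on algebraically integrable convex bodies from algebraic functions to quadratures. Both results remain true for analytic boundaries and analytic densities if the closed form also satisfies a linear differential equation with polynomial coefficients. Without convexity, we prove that sections expressible by quadratures are piecewise polynomial, and that in three dimensions this again forces an ellipsoid.
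\end{abstract}

\section{Introduction}

Let $n\ge 3$ be odd and let $\Om\subset\R^n$ be a bounded domain with smooth boundary and characteristic function $\chi_\Om$. For an integrable function $g$ we write
\[
(\radon g)(\omega,s):=\int_{\omega\cdot y=s} g(y)\,\rmd S(y),
\qquad
(\M g)(x,r):=\frac{1}{|S^{n-1}|}\int_{S^{n-1}} g(x+r\sigma)\,\rmd S(\sigma)
\]
for its Radon transform and its spherical means. In this paper we ask for which domains the functions $\radon\chi_\Om$ and $\M\chi_\Om$ can be written down in closed form.

Both functions occur in photoacoustic tomography. The second one represents the data produced by a homogeneous absorber of shape $\Om$. The first one enters when $\partial\Om$ is the detection surface. For convex $\Om$, Haltmeier \cite{Hal14} showed that the universal back-projection formula recovers a function from its spherical means up to an integral operator with kernel
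\begin{equation}\label{eq:kern}
k_\Om(x_0,x_1)=\frac{(-1)^{(n-1)/2}}{2^{n+1}\pi^{n-1}}\,
\frac{(\partial_s^n\radon\chi_\Om)(\omega_\star,s_\star)}{|x_1-x_0|^{n-1}},
\qquad
\omega_\star=\frac{x_1-x_0}{|x_1-x_0|},\quad s_\star=\omega_\star\cdot\frac{x_0+x_1}{2}.
\end{equation}
This kernel vanishes for ellipsoids and for no other convex domain \cite{AK23}. One may still hope for other domains on which it is given by a formula. The same question about $\radon\chi_\Om$ goes back to Newton's lemma on ovals and to a problem of Arnold \cite[Problems 1987-14 and 1990-27]{Arn04}.

\subsection{Main results}

We first say what we mean by a closed form. Let $y$ be a real-analytic function on an interval. It is called \emph{Liouvillian}, or expressible by quadratures, if the differential field it generates over $\C(t)$ embeds in the last member of a tower
\[
\C(t)=F_0\subset F_1\subset\dots\subset F_l,\qquad F_{j+1}=F_j(y_j),
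\]
of differential fields with constants $\C$, where for each $j$ either $y_j$ is algebraic over $F_j$, or $y_j'\in F_j$, or $y_j'/y_j\in F_j$. This class contains all algebraic and all elementary functions, as well as incomplete elliptic integrals and polylogarithms. The function $y$ is called \emph{holonomic} if it solves a nontrivial linear differential equation with polynomial coefficients. Both properties pass from a subinterval to the whole interval, and both are preserved by differentiation, integration and algebraic substitutions.

A function has one of these properties \emph{piecewise} if it has it on each interval of the complement of some finite set. We say that it has a \emph{closed form} if it is piecewise holonomic and piecewise Liouvillian.

\subsubsection*{Convex domains}

In the first two theorems, $\Om\subset\R^n$ is a bounded convex domain with real-analytic boundary, $n\ge3$ is odd, and $f\not\equiv0$ is real-valued and real-analytic in a connected neighborhood of $\overline\Om$.

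\begin{theorem}[Hyperplane sections]\label{thm:plane}
If the set of all $\omega\in S^{n-1}$ for which $\radon(f\chi_\Om)(\omega,\edot)$ has a closed form is not a null set, then $\Om$ is an ellipsoid.
\end{theorem}

\begin{proof}
See Section~\ref{sec:plane}.
\end{proof}

\begin{theorem}[Spherical means]\label{thm:sphere}
If the set of all $x\in\R^n\setminus\overline\Om$ for which $\M(f\chi_\Om)(x,\edot)$ has a closed form is not a null set, then $\Om$ is a ball.
\end{theorem}

\begin{proof}
See Section~\ref{sec:sphere}.
\end{proof}

Conversely, $\radon\chi_\Om$ is piecewise polynomial in $s$ for an ellipsoid, and $\M\chi_\Om$ is piecewise rational in $r$ for a ball. No regularity of the closed form with respect to $\omega$ or $x$ is assumed. In fact, the proofs use a single direction or center outside an explicit null set.

\subsubsection*{Algebraic domains}

We call a bounded domain \emph{algebraic} if its boundary is a connected $C^\infty$ hypersurface contained in the zero set of a nonzero polynomial. Such a boundary is semialgebraic and smooth, and therefore real-analytic \cite[Proposition~8.1.8]{BCR98}. For algebraic domains holonomicity is automatic, so the two theorems take the following form.

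\begin{corollary}[No formula by quadratures]\label{cor:kern}
Let $n\ge3$ be odd and let $\Om\subset\R^n$ be a convex algebraic domain.
\begin{enumerate}[itemsep=0em,topsep=0.2em,label=(\alph*)]
\item Suppose that $\Om$ is not an ellipsoid. Then, for almost every $\omega$, the section function $\radon\chi_\Om(\omega,\edot)$ is not Liouvillian on any interval inside its support. The same holds for the volume cut off by the hyperplane $\omega\cdot y=s$. Further, for all $x_0,x_1\in\Om$ with $\omega_\star=\omega$, the function $s\mapsto k_\Om(x_0+s\omega,x_1+s\omega)$ is not Liouvillian.
\item Suppose that $\Om$ is not a ball. Then, for almost every $x\notin\overline\Om$, the function $\M\chi_\Om(x,\edot)$ is not piecewise Liouvillian.
\end{enumerate}
\end{corollary}

\begin{proof}
See Section~\ref{sec:holonomic}.
\end{proof}

Our last result does not assume convexity. It says that there is nothing between polynomial sections and sections that cannot be expressed by quadratures. Recall that $\Om$ is \emph{algebraically integrable} if $V(\xi,t):=\operatorname{vol}\{y\in\Om:\xi\cdot y<t\}$ satisfies a nontrivial polynomial equation in $\xi$, $t$ and $V$.

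\begin{theorem}[General algebraic domains]\label{thm:general}
Let $n\ge3$ be odd and let $\Om\subset\R^n$ be an algebraic domain. Then the following are equivalent:
\begin{enumerate}[itemsep=0em,topsep=0.2em,label=(\alph*)]
\item $\radon\chi_\Om(\omega,\edot)$ is piecewise Liouvillian for all $\omega$ in a set that is not null.
\item $\radon\chi_\Om(\omega,\edot)$ is piecewise polynomial for all $\omega$.
\item $\Om$ is algebraically integrable.
\end{enumerate}
If $n=3$, or if $\partial\Om$ has Euler characteristic two, these conditions hold if and only if $\Om$ is an ellipsoid.
\end{theorem}

\begin{proof}
See Section~\ref{sec:general}.
\end{proof}

\subsection{Relations to previous work}

The universal back-projection formula is due to Xu and Wang \cite{XW05}. Its error was computed by Natterer \cite{Nat12} for $n=3$ and by Haltmeier \cite{Hal14} in general. Agranovsky and Kunyansky \cite{AK23} proved that the error vanishes only for ellipsoids. Their result is related to the theorem of Koldobsky, Merkurjev and Yaskin \cite{KMY17} that ellipsoids are the only smooth convex bodies with polynomial section functions.

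Vassiliev \cite{Vas15} proved that no smooth body in even dimension is algebraically integrable. In odd dimensions he found monodromy obstructions \cite{Vas02} and, for $n\geq5$, nonconvex bodies with finitely valued volume functions \cite{Vas20}. Agranovsky \cite{Agr17,Agr24} treated special classes of algebraic volume and section functions; see \cite{ABKVY} for a survey. Very recently Shan \cite{Sha26} solved Arnold's problem for smooth convex bodies by means of Picard--Lefschetz theory and semisimplicity. He also showed that a smooth convex semialgebraic body in odd dimension whose section function satisfies a joint algebraic relation is an ellipsoid. This is the result closest to ours, and we claim no novelty for the algebraic case. We go beyond it by admitting all quadratures, analytic densities, spheres in place of hyperplanes, and nonconvex domains.

That monodromy can obstruct solvability by quadratures is the theme of topological Galois theory \cite{Kho14}. We do not compute any monodromy, and we assume nothing about the complex singularities of $\partial\Om$. Instead we turn a closed form into a point mass and then apply the moment conditions. The idea that the moment conditions force a Radon transform supported on tangent planes to come from an ellipsoid is due to Boman \cite{Bom21}. Proposition~\ref{prop:moment} below is a version of it that starts from a single direction.

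\subsection{Outline}

In Section~\ref{sec:aux} we derive the three auxiliary results on which all proofs rest. Section~\ref{sec:convex} contains the proofs of Theorems~\ref{thm:plane} and~\ref{thm:sphere}. In Section~\ref{sec:algebraic} we turn to algebraic domains and prove Corollary~\ref{cor:kern} and Theorem~\ref{thm:general}. Section~\ref{sec:discussion} discusses the scope of the results.

\section{Auxiliary results}\label{sec:aux}

We write $W:=\C[t]\langle\partial_t\rangle$ and $\ODE:=\C(t)\langle\partial_t\rangle$ for the rings of ordinary differential operators with polynomial and with rational coefficients. Further, $H$ is the Heaviside function and $\delta_\lambda$ the unit point mass at $\lambda$. For a compactly supported distribution $g$ on $\R^m$ and $\xi\in\R^m$, we define the distribution $u_g(\xi,\edot)$ on $\R$ by
\begin{equation}\label{eq:push}
\langle u_g(\xi,\edot),\psi\rangle:=\langle g(y),\psi(\xi\cdot y)\rangle .
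\end{equation}
For integrable $g$ and $\xi\neq0$ we have $u_g(\xi,t)=|\xi|^{-1}(\radon g)(\xi/|\xi|,t/|\xi|)$.

\subsection{Local form of the singularities}

We call a real-analytic function $\varphi$ \emph{regular} for $\Om$ if $\nabla\varphi\ne0$ on $\overline\Om$ and if $\varphi|_{\partial\Om}$ is a Morse function with distinct critical values. Almost every function $y\mapsto\xi\cdot y$ is regular, and so is $y\mapsto|x-y|^2$ for almost every $x\notin\overline\Om$. Indeed, the Morse property follows from Sard's theorem. Two different local branches of critical values have different gradients with respect to $\xi$ or $x$, so they agree only on a null set.

The following lemma is classical; see \cite{Vas02}. It is the only place where the parity of $n$ enters the arguments of this section.

\begin{lemma}\label{lem:local}
Let $n\geq3$ be odd, let $\partial\Om$ and $f$ be real-analytic, and let $\varphi$ be regular for $\Om$. Let $u$ be the density of the image of $f\chi_\Om\,\rmd y$ under $\varphi$. Then $u$ is real-analytic away from the critical values of $\varphi|_{\partial\Om}$. Near a critical value $\lambda$ of Morse index $q$,
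\begin{equation}\label{eq:local}
u(t)=\alpha(t)+\beta(t)\,H(t-\lambda)\quad\text{or}\quad u(t)=\alpha(t)+\beta(t)\log|t-\lambda|,
\end{equation}
according as $q$ is even or odd, with $\alpha$ and $\beta$ analytic at $\lambda$. If $f$ does not vanish at the critical point, then $\beta\not\equiv0$.
\end{lemma}

\begin{proof}
Away from critical values, the level sets of $\varphi$ in $\overline\Om$ form an analytic family of compact manifolds with boundary, so $u$ is analytic. Near a critical point, the analytic Morse lemma gives coordinates $(y',y'',s)\in\R^p\times\R^q\times\R$, with $p+q=n-1$ and $s=\varphi-\lambda$, in which $\partial\Om$ is given by $s=|y'|^2-|y''|^2$. The part of $\Om$ outside the cylinder $|y'|^2+|y''|^2<\epsilon$ again contributes an analytic function for small $|s|$. Up to sign and an analytic summand, the remaining part equals $I(s,s)$, where
\[
I(\sigma,s):=\int_{|y'|^2+|y''|^2<\epsilon,\ |y'|^2-|y''|^2<\sigma}a(y',y'',s)\,\rmd y'\rmd y''
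\]
and $a$ is the product of $f$ and an analytic Jacobian.

If $pq=0$, the claim follows in polar coordinates. Otherwise, averaging over $O(p)\times O(q)$ yields
\[
\partial_\sigma I(\sigma,s)=\int_{|\sigma|}^{\epsilon}b(v,\sigma,s)\,(v+\sigma)^{p/2-1}(v-\sigma)^{q/2-1}\,\rmd v,
\]
where $b$ is analytic and $b(0)$ is a nonzero multiple of $a(0)$. For even $p,q$ the integrand is analytic, and the integral has the form $\alpha_1+\beta_1H(\sigma)$. For odd $p,q$ the integrand is an analytic function divided by $\sqrt{v^2-\sigma^2}$, and termwise integration gives $\alpha_1+\beta_1\log|\sigma|$. In both cases $\alpha_1$ and $\beta_1$ are analytic, and the leading term of $\beta_1$ is a nonzero multiple of $a(0)\sigma^{(n-3)/2}$. Integrating in $\sigma$ and setting $\sigma=s$ proves the lemma.
\end{proof}

\subsection{From a closed form to a point mass}

We use the following theorem of differential Galois theory \cite[Section~1.5]{PS03}: if an operator in $\ODE$ has a nonzero Liouvillian solution, then its Picard--Vessiot field contains a nonzero solution $y$ for which $y'/y$ is algebraic over $\C(t)$.

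\begin{lemma}\label{lem:nolog}
Let $L_0\in\ODE$ be irreducible with a nonzero Liouvillian solution, let $\lambda\in\C$, and set $s:=t-\lambda$. Then every formal solution $Y\in\C((s))[\log s]$ of $L_0Y=0$ belongs to $\C((s))$.
\end{lemma}

\begin{proof}
Let $y$ be a nonzero solution with algebraic logarithmic derivative. Its images under the differential Galois group have the same property. They span an invariant subspace of the solution space, which is the whole space because $L_0$ is irreducible. Hence there is a basis $y_1,\dots,y_d$ of solutions such that all $r_i:=y_i'/y_i$ lie in a finite extension $F$ of $\C(t)$. The natural map
\[
F\langle\partial_t\rangle/F\langle\partial_t\rangle L_0\longrightarrow\bigoplus_{i=1}^dF\langle\partial_t\rangle/F\langle\partial_t\rangle(\partial_t-r_i)
\]
is injective, since a nonzero operator of order less than $d$ cannot annihilate all the $y_i$. By dimension it is an isomorphism.

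Embed $F$ in a field $\C((s^{1/e}))$ of Puiseux series. The isomorphism shows that $Y=\sum_iY_i$ with $Y_i\in\C((s^{1/e}))[\log s]$ and $Y_i'=r_iY_i$. Suppose that $Y_i=A\log^ls+B\log^{l-1}s+\cdots$ with $l\ge1$ and $A\ne0$. Comparing coefficients gives $A'=r_iA$ and $(B/A)'=-l/s$. This is impossible, because the derivative of a Puiseux series has no term $s^{-1}$. So no $Y_i$ contains a logarithm, and neither does $Y$.
\end{proof}

\begin{proposition}\label{prop:delta}
Let $u\ne0$ be a compactly supported integrable function on $\R$ that has a closed form. Suppose that near every point it has one of the two forms \eqref{eq:local}, with $\beta=0$ allowed. Then there are $L\in W$ and $\lambda\in\R$ with $Lu=\delta_\lambda$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be a finite set such that $u$ is analytic, holonomic and Liouvillian on each interval of $\R\setminus\Lambda$. For $v\in Wu$ we denote by $\bar v$ the restriction of $v$ to $\R\setminus\Lambda$.

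\emph{Step 1: Reduction to an irreducible equation.}
The module $\ODE\bar u$ is nonzero and has finite dimension over $\C(t)$. It therefore contains a simple submodule $\ODE\bar v$, where we may take $v=L_1u$ with $L_1\in W$. After multiplying $L_1$ on the left by a high power of $\prod_{\mu\in\Lambda}(t-\mu)$, the distribution $v$ is again a function of the form \eqref{eq:local} near every point.

Let $\lambda:=\max\operatorname{supp}v$ and $s:=t-\lambda$. By analyticity $\lambda\in\Lambda$. A function $\alpha+\beta\log|s|$ that vanishes for $s>0$ has $\alpha=\beta=0$. Hence, near $\lambda$,
\[
v=y\,H(-s),\qquad\text{with $y\not\equiv0$ analytic at $\lambda$.}
\]
Restriction to the interval on the left of $\lambda$ is a nonzero homomorphism $\ODE\bar v\to\ODE y$. Since $\ODE\bar v$ is simple, it is an isomorphism. Thus the minimal operator $L_0$ of $y$ is irreducible, and every operator annihilating $y$ annihilates $\bar v$. Moreover, $y$ is Liouvillian.

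\emph{Step 2: Construction of the operator.}
Let $m$ be the order of vanishing of $y$ at $\lambda$ and put $w:=y^{(m+1)}$. Near $\lambda$ we have
\[
\partial_t^{m+1}v=c\,\delta_\lambda+w\,H(-s),\qquad c=-y^{(m)}(\lambda)\neq0 .
\]
Let $L_2$ be the minimal operator of $w$, with $L_2=1$ if $w=0$. After multiplication by a rational function it is a finite sum
\[
L_2=\sum_{j\ge0}s^jp_j(\theta),\qquad\theta:=s\partial_s,
\]
with polynomials $p_j$ and $p_0\ne0$. We have $\theta(wH(-s))=(\theta w)H(-s)$, $\theta\delta_\lambda=-\delta_\lambda$ and $s\delta_\lambda=0$. Consequently,
\begin{equation}\label{eq:delta}
L_2\partial_t^{m+1}v=c\,p_0(-1)\,\delta_\lambda\qquad\text{near }\lambda .
\end{equation}
Because $L_2\partial_t^{m+1}y=0$, Step~1 shows that $L_2\partial_t^{m+1}v$ is supported in $\Lambda$. Multiplication by a polynomial removes its contributions at the other points of $\Lambda$. So it remains to prove that $p_0(-1)\ne0$.

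\emph{Step 3: The coefficient does not vanish.}
Suppose that $p_0(-1)=0$; in particular $w\neq0$. The method of Frobenius gives a formal solution
\[
Z=s^{-1}+\sum_{j\ge0}s^jZ_j(\log s)
\]
of $L_2Z=0$ with polynomials $Z_j$. Indeed, the recursion for $Z_j(\ell)$ requires the inversion of $p_0(j+\partial_\ell)$, which is surjective on polynomials. The degree increases only at the finitely many roots $j$ of $p_0$, so $Z\in\C((s))[\log s]$.

Since $\ODE y$ is simple and $w\neq0$, there is $B\in\ODE$ with $y=Bw$. The operators $L_0B$ and $\partial_t^{m+1}B-1$ annihilate $w$. They are therefore left multiples of $L_2$ and annihilate $Z$. Hence $Y:=BZ$ satisfies $L_0Y=0$ and $Y^{(m+1)}=Z$. By Lemma~\ref{lem:nolog}, $Y$ is a Laurent series. Then $Z$ is the derivative of a Laurent series and has no term $s^{-1}$, which is a contradiction.
\end{proof}

\subsection{From one direction to all directions}

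Let $g$ be a compactly supported real measure on $\R^m$, and let $\K\subset\R$ be the countable field generated by its moments $\int y^\gamma\,\rmd g$. We call $\xi\in\R^m$ \emph{generic} if its coordinates are algebraically independent over $\K$. Almost every $\xi$ is generic. The moments
\[
m_j(\xi):=\langle u_g(\xi,t),t^j\rangle=\int(\xi\cdot y)^j\,\rmd g(y)
\]
are polynomials in $\K[\xi]$. If $g\neq0$, they do not all vanish, so $u_g(\xi,\edot)\neq0$ for generic $\xi$.

\begin{proposition}\label{prop:moment}
Suppose that $\delta_\lambda\in Wu_g(\xi^0,\edot)$ for some generic $\xi^0$ and some $\lambda\in\R$. Then there exist
\begin{itemize}[itemsep=0em,topsep=0.2em]
\item a real homogeneous polynomial $Q(\xi,t)$ of degree $N\ge1$ that is monic of degree $N$ in $t$,
\item a nonzero real polynomial $\rho(\xi)$, and
\item a differential operator $L=L(\xi,t,\partial_t)$ with polynomial coefficients,
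\end{itemize}
with the following property. For every real $\xi$ with $\rho(\xi)\ne0$, the roots $\mu_1,\dots,\mu_N$ of $Q(\xi,\edot)$ are real and distinct, and
\begin{equation}\label{eq:all}
L\,u_g(\xi,\edot)=\rho(\xi)\,(\delta_{\mu_1}+\dots+\delta_{\mu_N}).
\end{equation}
In particular, all these roots lie in the singular support of $u_g(\xi,\edot)$.
\end{proposition}

\begin{proof}
To a compactly supported distribution $v$ on $\R$ we associate its Cauchy transform $\langle v,(z-t)^{-1}\rangle=\sum_j\langle v,t^j\rangle z^{-j-1}$. This defines an injective map into $\C((1/z))/\C[z]$. It is $W$-linear if $t$ and $\partial_t$ act as $z$ and $\partial_z$. We write $\equiv$ for equality modulo $\C[z]$ and set $C_\xi(z):=\sum_jm_j(\xi)z^{-j-1}$. The hypothesis then reads
\begin{equation}\label{eq:cauchy}
L^0C_{\xi^0}\equiv\frac1{z-\lambda}\qquad\text{for some }L^0\in W.
\end{equation}

Put $F:=\K(\xi^0)$. Equation \eqref{eq:cauchy} is a linear system over $F(\lambda)$ for the finitely many coefficients of $L^0$. We may therefore choose these coefficients in $F(\lambda)$. Applying an $F$-embedding $\sigma\colon F(\lambda)\to\C$ to all coefficients gives
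\begin{equation}\label{eq:conj}
\sigma(L^0)\,C_{\xi^0}\equiv\frac1{z-\sigma(\lambda)} .
\end{equation}
The left hand side extends holomorphically to the complement of a real segment. Hence $\sigma(\lambda)$ is real for every $\sigma$. If $\lambda$ were transcendental over the countable field $F$, it could be sent to a nonreal number. So $\lambda$ is algebraic over $F$. Let $Q\in F[z]$ be its minimal polynomial and $N$ its degree. Summing \eqref{eq:conj} over all $\sigma$ yields
\[
L^1C_{\xi^0}\equiv\partial_zQ/Q,\qquad L^1:=\sum_\sigma\sigma(L^0)\in F[z]\langle\partial_z\rangle .
\]

Since $\xi^0$ is generic, $F$ is the field of rational functions $\K(\xi)$, and the last relation is a sequence of identities between such functions. Choose $0\neq\rho\in\K[\xi]$ such that $L:=\rho L^1$ and $\rho Q$ have polynomial coefficients, and such that the discriminant of $Q$ is nonzero wherever $\rho\neq0$. We obtain
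\begin{equation}\label{eq:spec}
L\,C_\xi\equiv\rho(\xi)\,\frac{\partial_zQ(\xi,z)}{Q(\xi,z)}\qquad\text{for all }\xi\in\C^m\text{ with }\rho(\xi)\ne0 .
\end{equation}

Suppose that $g$ is supported in $\{|y|\le R\}$. Then $C_\xi$ converges for $|z|>R|\xi|$, also for complex $\xi$. By \eqref{eq:spec}, all roots of $Q(\xi,\edot)$ have modulus at most $R|\xi|$. The coefficient of $z^{N-j}$ in $Q$ is thus a rational function that is bounded by a multiple of $|\xi|^j$ outside an algebraic hypersurface. By the theorems of Riemann and Liouville, it is a homogeneous polynomial of degree $j$.

Finally, for real $\xi$ the left hand side of \eqref{eq:spec} is holomorphic off the real axis, so the roots are real. Equation \eqref{eq:all} now follows from the injectivity of the Cauchy transform.
\end{proof}

\section{Convex domains}\label{sec:convex}

\subsection{Proof of Theorem~\ref{thm:plane}}\label{sec:plane}

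We isolate the geometric part of the argument, because it is needed again in Section~\ref{sec:general}.

\begin{lemma}\label{lem:two}
Let $\Om\subset\R^n$ be a bounded domain with connected real-analytic boundary, and let $g=f\chi_\Om$ with $f$ real-analytic. Suppose that the conclusion of Proposition~\ref{prop:moment} holds for $g$. If $y\mapsto\xi\cdot y$ has exactly two critical points on $\partial\Om$ for almost every $\xi$, then $\Om$ is an ellipsoid.
\end{lemma}

\begin{proof}
Let $h(\xi):=\sup_{y\in\Om}\xi\cdot y$. By Lemma~\ref{lem:local} and Proposition~\ref{prop:moment}, for almost every $\xi$ the $N$ roots of $Q(\xi,\edot)$ are distinct and belong to $\{h(\xi),-h(-\xi)\}$. Hence $N\le2$.

Suppose that $N=1$. Then the root is a linear form, which by continuity equals $h(\xi)$ or $-h(-\xi)$ for every $\xi$. These two values differ for $\xi\neq0$, and $\R^n\setminus\{0\}$ is connected. So one alternative holds throughout and $h$ is linear. This is impossible, since $\Om$ is open.

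Therefore $N=2$, and by continuity $Q(\xi,t)=(t-h(\xi))(t+h(-\xi))$ for all $\xi$. It follows that $h(\xi)-h(-\xi)=2c\cdot\xi$ for some $c\in\R^n$, and that $h(\xi)h(-\xi)$ is a quadratic form. The support function $h_0(\xi):=h(\xi)-c\cdot\xi$ of $\Om-c$ is even, and
\[
h_0(\xi)^2=h(\xi)h(-\xi)+(c\cdot\xi)^2
\]
is a positive definite quadratic form. Thus the closed convex hull $E$ of $\Om$ is an ellipsoid. Every point of $\partial E$ is an extreme point and so belongs to $\partial\Om$. As $\partial\Om$ is a connected hypersurface, $\partial\Om=\partial E$.
\end{proof}

Now let $\Om$ and $f$ be as in Theorem~\ref{thm:plane} and put $g:=f\chi_\Om$. By hypothesis, there is a generic $\xi^0$ such that $y\mapsto\xi^0\cdot y$ is regular and $u_g(\xi^0,\edot)$ has a closed form. This function is nonzero, and by Lemma~\ref{lem:local} it satisfies the assumptions of Proposition~\ref{prop:delta}. Hence Proposition~\ref{prop:moment} applies.

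On the boundary of a convex domain, every critical point of a linear function lies on one of two supporting hyperplanes. The two contact sets are convex and consist of critical points. For a Morse function they are therefore single points. Lemma~\ref{lem:two} now shows that $\Om$ is an ellipsoid. \qed

\subsection{Proof of Theorem~\ref{thm:sphere}}\label{sec:sphere}

Let $g$ be the measure on $\R^{n+1}$ obtained from $f\chi_\Om\,\rmd y$ by the map $y\mapsto(y,|y|^2)$. For $\xi=\tau(-2x,1)$ with $\tau>0$ we have
\[
\xi\cdot(y,|y|^2)=\tau\bigl(|x-y|^2-|x|^2\bigr),
\]
and hence
\begin{equation}\label{eq:lift}
u_g(\xi,t)=\frac{|S^{n-1}|}{2\tau}\,r^{n-2}\,\M(f\chi_\Om)(x,r),\qquad r=\sqrt{|x|^2+t/\tau}.
\end{equation}
By hypothesis we can choose $x\notin\overline\Om$ and $\tau$ such that $\xi$ is generic, $y\mapsto|x-y|^2$ is regular, and \eqref{eq:lift} has a closed form. Lemma~\ref{lem:local} and Propositions~\ref{prop:delta} and~\ref{prop:moment} provide a homogeneous polynomial $Q(\xi,t)$ of some degree $N\ge1$.

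We evaluate $Q$ at distant centers. Fix a linear function that is regular for $\Om$. It has exactly two critical points on $\partial\Om$, and so do its small perturbations by linear functions and by multiples of $|y|^2$. Consequently, there is a ball $G\subset\R^n\setminus\overline\Om$ such that, for $x\in G$, the function $|x-y|^2$ has exactly two critical points $y_\pm(x)$ on $\partial\Om$, both nondegenerate. Nondegeneracy means that $(y,r)\mapsto y+r\nu(y)$ is a local diffeomorphism at the corresponding preimages of $x$, where $\nu$ is the unit normal. So the analytic maps $y_\pm\colon G\to\partial\Om$ are submersions. The critical values
\[
\lambda_\pm(x):=|y_\pm(x)|^2-2x\cdot y_\pm(x)\qquad\text{satisfy}\qquad\nabla\lambda_\pm=-2y_\pm .
\]

By Lemma~\ref{lem:local}, Proposition~\ref{prop:moment} and homogeneity, for almost every $x\in G$ the roots of $Q((-2x,1),\edot)$ are distinct and belong to $\{\lambda_+(x),\lambda_-(x)\}$. Thus $N\le2$. The sum of the roots is an affine function of $x$. If $N=1$, then one of the functions $\lambda_\pm$ is affine on $G$, and the corresponding submersion $y_\pm$ is constant, which is impossible. Hence $N=2$ and $\lambda_++\lambda_-$ is affine. Taking gradients, we find $c\in\R^n$ with
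\[
y_+(x)+y_-(x)=2c\qquad\text{for }x\in G .
\]

Differentiating this identity shows that the tangent spaces of $\partial\Om$ at $y_+(x)$ and $y_-(x)$ coincide. Both $x-y_+(x)$ and $x-y_-(x)$ are normal to this space, and so is their difference $2(c-y_+(x))$. Therefore $|y-c|^2$ has vanishing differential on the open subset $y_+(G)$ of $\partial\Om$. Since $\partial\Om$ is connected and real-analytic, $|y-c|$ is constant on $\partial\Om$, and $\Om$ is a ball. \qed

\section{Algebraic domains}\label{sec:algebraic}

Throughout this section $\Om\subset\R^n$ is an algebraic domain and $\chi:=\chi_\Om$. We denote by $\DD$ the algebra of partial differential operators with complex polynomial coefficients, and by $\DD_j$ the span of all $y^\alpha\partial^\gamma$ with $|\alpha|+|\gamma|\le j$. Definition \eqref{eq:push} directly gives
\begin{equation}\label{eq:rules}
u_{\partial_ig}=\xi_i\partial_tu_g,\qquad
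\partial_tu_{y_ig}=-\partial_{\xi_i}u_g,\qquad
u_{\Theta g}=\partial_t(t\,u_g),
\end{equation}
where $\Theta g:=\sum_i\partial_i(y_ig)$.

\subsection{The module generated by the boundary}

Since $\partial\Om$ is connected and real-analytic, it lies in the zero set of a polynomial $P$ that is irreducible over $\C$. This zero set contains a real hypersurface, so $P$ may be taken real, and $\nabla P\ne0$ on a dense open subset of $\partial\Om$. We consider the two $\DD$-modules
\[
\NN:=\sum_{i=1}^n\DD\,\partial_i\chi,\qquad
\mathcal L:=\sum_{i=1}^n\DD\,[\partial_iP/P]\subset\C[y,P^{-1}]/\C[y].
\]

\begin{lemma}\label{lem:quot}
There is a surjective $\DD$-linear map $\mathcal L\to\NN$ sending $[\partial_iP/P]$ to $\partial_i\chi$.
\end{lemma}

\begin{proof}
Near a point of $\partial\Om$ with $\nabla P\ne0$ we have $\partial_i\chi=\pm(\partial_iP)\,\delta(P)$, with a sign independent of $i$. There the map
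\[
a/P^j\longmapsto\frac{a}{2\pi\mathrm i}\bigl((P-\mathrm i0)^{-j}-(P+\mathrm i0)^{-j}\bigr)
\]
is $\DD$-linear, annihilates polynomials, and sends $\partial_iP/P$ to $(\partial_iP)\delta(P)$. Hence a relation $\sum_iD_i[\partial_iP/P]=0$ implies that $\sum_iD_i\partial_i\chi$ vanishes near a dense subset of $\partial\Om$. This distribution is a finite sum of normal derivatives of smooth densities on $\partial\Om$. It therefore vanishes identically.
\end{proof}

We also need a theorem of Barlet and Kashiwara \cite{BK86}. For irreducible $P$, the module $\C[y,P^{-1}]/\C[y]$ has a unique simple submodule, the intersection homology module. Their theorem states that the coefficients $[\partial_iP/P]$ of the fundamental class $\rmd P/P$ belong to it. (It is formulated in the analytic category and carries over because analytification is faithful.) Thus $\mathcal L$ is simple, and Lemma~\ref{lem:quot} gives
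\begin{equation}\label{eq:simple}
\NN\text{ is a simple $\DD$-module.}
\end{equation}
This fact is used only in Section~\ref{sec:general}.

\subsection{Proof of Corollary~\ref{cor:kern}}\label{sec:holonomic}

The next lemma is an instance of Bernstein's dimension count \cite{Ber72}.

\begin{lemma}\label{lem:hol}
The function $\radon\chi(\omega,\edot)$ is piecewise holonomic for almost every $\omega$, and $\M\chi(x,\edot)$ is piecewise holonomic for almost every $x\notin\overline\Om$.
\end{lemma}

\begin{proof}
Let $g$ be a compactly supported distribution on $\R^m$ with $\dim\DD_jg=O(j^m)$. The distributions $\partial^\gamma\Theta^lg$ with $|\gamma|\le j$ and $l\le j$ lie in $\DD_{3j}g$, and their number grows like $j^{m+1}$. So they satisfy a nontrivial linear relation for large $j$. By \eqref{eq:rules},
\[
\sum_{\gamma,l}c_{\gamma,l}\,\xi^\gamma\,\partial_t^{|\gamma|}(\partial_tt)^l\,u_g=0 .
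\]
The operators $\partial_t^i(\partial_tt)^l$ are linearly independent. Hence this differential equation is nontrivial for all $\xi$ outside an algebraic hypersurface.

The elements of $\DD_j[\partial_iP/P]$ have the form $[a/P^{j+1}]$ with $\deg a=O(j)$. By Lemma~\ref{lem:quot}, it follows that $\dim\DD_j\chi=O(j^n)$, which proves the first claim. The lifted measure of Section~\ref{sec:sphere}, with $f=1$, is the image of $\chi\otimes\delta_0$ under the polynomial automorphism $(y,\eta)\mapsto(y,\eta+|y|^2)$. This automorphism maps $\DD_j$ into $\DD_{2j}$, so the growth bound holds with $m=n+1$. The second claim follows from \eqref{eq:lift}.
\end{proof}

Part (b) of Corollary~\ref{cor:kern} is immediate from Lemma~\ref{lem:hol} and Theorem~\ref{thm:sphere}. For part (a), note that by Lemma~\ref{lem:local} the section function of a convex domain is analytic in the interior of its support for almost every $\omega$. If it is Liouvillian on a subinterval, then it is piecewise Liouvillian, and by Lemma~\ref{lem:hol} it has a closed form. By Theorem~\ref{thm:plane}, this happens only on a null set of directions.

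The cut-off volume is an antiderivative of the section function. By \eqref{eq:kern}, the function $s\mapsto k_\Om(x_0+s\omega,x_1+s\omega)$ is a nonzero constant multiple of $(\partial_s^n\radon\chi)(\omega,s_\star+s)$. So neither of them can be Liouvillian unless the section function is. \qed

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:general}

We write $u:=u_\chi$ and regard it as a distribution in $(\xi,t)$ that depends smoothly on $\xi$.

\subsubsection*{Quadratures imply polynomials}

Assume (a). By Lemmas~\ref{lem:hol} and~\ref{lem:local} and Proposition~\ref{prop:delta}, the hypothesis of Proposition~\ref{prop:moment} holds for $g=\chi$. Let $Q$ and $L$ be as provided there. Let $\EE$ be the space of all compactly supported distributions $g$ such that, for some $M$, the derivative $\partial_t^Mu_g$ vanishes on the open set $\{Q\ne0\}$. By \eqref{eq:rules}, $\EE$ is a $\DD$-module. We shall show that it contains a nonzero element of $\NN$.

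Equation \eqref{eq:all} and continuity in $\xi$ show that $Q\,Lu=0$ and $Lu\ne0$. Decompose $L=\sum_wL_w$, where $L_w$ is a combination of monomials $\xi^\gamma t^j\partial_t^l$ with $|\gamma|+j-l=w$. The distribution $u$ is homogeneous of degree $-1$, and $Q$ is homogeneous. So the distributions $Q\,L_wu$ are homogeneous of distinct degrees, and each of them vanishes. Fix $w$ with $L_wu\neq0$.

For large $M$, every monomial of $L_w$ satisfies
\[
\partial_t^M\,\xi^\gamma t^j\partial_t^l=\partial_t^{M-w}\,(\xi\partial_t)^\gamma\,p(\partial_tt)
\]
with some polynomial $p$. By \eqref{eq:rules}, there is thus an operator $D\in\DD$ with
\[
\partial_t^ML_wu=\partial_t^{M-w}u_{D\chi}.
\]
Hence $D\chi\in\EE$. Also $D\chi\ne0$, because differentiation is injective on compactly supported distributions.

Write $D=a(y)+\sum_iD_i\partial_i$ with a polynomial $a$, and take $j>\deg a$. Then $\partial_1^jD\chi$ is a nonzero element of $\NN\cap\EE$. Now \eqref{eq:simple} implies $\NN\subset\EE$. In particular $\partial_i\chi\in\EE$ for all $i$, and by \eqref{eq:rules} there is an $M$ with
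\begin{equation}\label{eq:poly}
\partial_t^Mu=0\qquad\text{on }\{Q\neq0\}.
\end{equation}
Since $Q$ is monic in $t$, this proves (b).

\subsubsection*{The remaining implications}

Clearly (b) implies (a). If (c) holds, then $V(\xi,\edot)$ is piecewise algebraic for almost every $\xi$, and so is its derivative. Thus (c) implies (a) as well.

To see that (a) implies (c), let $\rho(\xi)\ne0$ and let $\mu_1<\dots<\mu_N$ be the roots of $Q(\xi,\edot)$. By \eqref{eq:poly},
\[
\partial_t^Mu(\xi,\edot)=\sum_{i=1}^N\sum_{j=0}^Mc_{ij}(\xi)\,\delta_{\mu_i}^{(j)} .
\]
The moments of the left hand side are polynomials in $\xi$. The first $N(M+1)$ of them determine the $c_{ij}$ through an invertible confluent Vandermonde system in the $\mu_i$. So the $c_{ij}$ are semialgebraic functions of $\xi$. Integrating $M+1$ times shows that $V$ is semialgebraic on $\{\rho\ne0\}$. It therefore satisfies a nontrivial polynomial equation there, and by continuity for all $\xi\neq0$.

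\subsubsection*{The two special cases}

Ellipsoids satisfy (b). Conversely, assume (a) and (b), and let $y\mapsto\xi\cdot y$ be regular. By Lemma~\ref{lem:local}, a critical point of odd index would produce a nontrivial logarithmic term in $u(\xi,\edot)$, which contradicts (b). So all indices are even, and the number of critical points equals the Euler characteristic of $\partial\Om$. This number is at least two. For $n=3$ it is also at most two, since $\partial\Om$ is a connected closed surface. In both cases of the theorem, almost every linear function thus has exactly two critical points on $\partial\Om$. Lemma~\ref{lem:two} shows that $\Om$ is an ellipsoid. \qed

\section{Discussion}\label{sec:discussion}

For a convex algebraic detection surface in odd dimension, we have obtained a sharp alternative. Either the surface is an ellipsoid and the universal back-projection formula is exact, or the error kernel \eqref{eq:kern} cannot be expressed by quadratures. A similar alternative holds for the forward problem, where the ball is the only homogeneous convex algebraic absorber whose spherical means are given by quadratures. For example, a nonspherical ellipsoid in $\R^3$ has polynomial sections, but its spherical means about almost every exterior center are not piecewise Liouvillian.

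The restriction to odd dimensions is necessary. For even $n$, consider the convex domain $y_1^2+\dots+y_{n-1}^2+y_n^4<1$; bodies of this type were studied in \cite{Vas19}. Slicing a hyperplane section at constant $y_n$ gives balls of the even dimension $n-2$, whose volumes are polynomials in $y_n$ and $s$. The section function is thus the integral of a polynomial between algebraic limits, and so it is algebraic. We do not classify the domains with closed-form sections in even dimensions.

Two further questions are not settled here. For boundaries that are analytic but not algebraic, our proofs require the closed form to be holonomic, and we do not know whether the Liouvillian property alone suffices. Moreover, Corollary~\ref{cor:kern} concerns the error of one particular reconstruction formula. It does not by itself exclude explicit inversion formulas of a different structure.

\end{document}
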